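\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,tikz,ytableau,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{prob}[theo]{Problem}
\newtheorem{re}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\word}{\mathrm{word}}
\newcommand{\PD}{\mathcal{P}}

\begin{document}

\begin{center}
{\Large\bf EG-Pipedreams, Reduced Word Tableaux\\[4pt] and Tableau Switching}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm

\begin{abstract}
Fan, Guo and Sun answered a question of Lam, Lee and Shimozono by
constructing a shape preserving bijection between the reduced word
tableaux for a permutation $w$ and the EG-pipedreams of $w$. We give a
short proof of their theorem which uses no result from the literature.
Uncrossing and translating the pipes turns a pipedream into an
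increasing tableau in the southeast corner of a rectangle. This tableau
is then switched to the northwest corner through an auxiliary tableau.
One lemma, proved by reading along diagonals, shows that switching
preserves Hecke products. Applied to the first tableau, it shows that
the permutation is preserved. Applied to the second, it shows that the
shape is preserved. The bijection is explicit in both directions and
applies equally to non-reduced pipedreams.
\end{abstract}

\section{Introduction}

Bumpless pipedreams originate in the work of Lam, Lee and Shimozono
\cite{LLS} on back stable Schubert calculus. One of their uses is to
compute the coefficients in the Schur expansion
\[
F_w(x)=\sum_\lambda c^w_\lambda\, s_\lambda(x)
\]
of the Stanley symmetric function \cite{Sta} of a permutation $w$.
According to \cite{LLS}, $c^w_\lambda$ counts the EG-pipedreams of $w$
with shape $\lambda$. According to Edelman and Greene \cite{EG}, it also
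counts the reduced word tableaux for $w$ with shape $\lambda$. This led
to the following question.

\begin{prob}[Lam-Lee-Shimozono {\cite[Problem 5.19]{LLS}}]\label{PR}
Match the EG-pipedreams of $w$ with the reduced word tableaux for $w$ by
a direct bijection that keeps the shape.
\end{prob}

The first solution is due to Fan, Guo and Sun \cite[Theorem 6.1]{FGS}.
It passes through two trees attached to $w$, and it depends on
Edelman-Greene insertion, the Little map \cite{Little}, and two theorems
of Hamaker and Young \cite{HY}.

Weigandt \cite{Wei} later found a direct bijection from EG-pipedreams to
\emph{decreasing} tableaux, which she established by way of vexillary
pipedreams and flagged tableaux. Reduced word tableaux are increasing,
so a second step is needed; for this she refers to
\cite[Section 3.8]{BKSTY}. Replacing each entry $a$ by $n-a$ does not
suffice, because it changes $w\in S_n$ into $w_0w^{-1}w_0$, where $w_0$
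is the longest permutation. Shimozono and Yu \cite{SY} gave an explicit
bijection between decreasing and increasing tableaux which supplies this
step. They use the $K$-theoretic jeu de taquin of Thomas and Yong
\cite{TY} and the $K$-Knuth equivalence of Buch and Samuel \cite{BS}.
Composing the maps of \cite{Wei} and \cite{SY} is the most direct earlier
solution that we know.

In this paper we follow the same two steps, but prove everything from
the definitions. The operations themselves are known. Our first map is
Weigandt's, followed by a rotation. Our second is the $K$-infusion of
\cite{TY}, an analogue of the tableau switching of Benkart, Sottile and
Stroomer \cite{BSS}. What we contribute is the proof, which has three
parts.
\begin{itemize}
\item[(1)] After its crossings are undone, a pipedream is a family of
osculating paths (see \cite{Beh,Wei}). Translated along the diagonals,
these paths are the level curves of a tableau. This gives the first map,
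its inverse and its effect on words all at once.

\item[(2)] Switching preserves Hecke products. Buch and Samuel \cite{BS}
deduced this from $K$-Knuth equivalence, using reading words of
resolutions of tableaux with holes. We borrow their idea of filling the
holes, but read along diagonals. The proof then comes down to the fact
that three comparisons sort three numbers.

\item[(3)] The shape is preserved because (2) also applies to the tableau
that fills the rest of the rectangle, and we choose that tableau to be
determined by its Hecke product.
\end{itemize}
Thus we need no insertion algorithm, transition tree, vexillary
pipedream, $K$-Knuth relation or symmetric function.

Section \ref{preli} fixes notation and proves two elementary lemmas.
Section \ref{pipes} converts pipedreams into tableaux, and Section
\ref{switch} deals with switching. Section \ref{bij} combines the two to
solve Problem \ref{PR}.

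\section{Preliminaries}\label{preli}

This section contains what we need about Hecke products, increasing
tableaux and dominant permutations. We write $[m]=\{1,2,\ldots,m\}$.

\subsection{Hecke products}

Let $w=w_1w_2\cdots w_n\in S_n$, and let $\ell(w)$ be its number of
inversions. For $a\in[n-1]$, right multiplication by the simple
transposition $s_a$ exchanges the entries in positions $a$ and $a+1$. A
word $(a_1,\ldots,a_\ell)$ is a \emph{reduced word} of $w$ if
$w=s_{a_1}\cdots s_{a_\ell}$ and $\ell=\ell(w)$.

Let $\pi_a$ be the operator on $S_n$ which puts the entries in positions
$a$ and $a+1$ in decreasing order. Operators in a product are applied
from left to right. The \emph{Hecke product} of $(a_1,\ldots,a_\ell)$ is
the image of the identity permutation under
$\pi_{a_1}\cdots\pi_{a_\ell}$. Each $\pi_a$ either does nothing, or acts
as $s_a$ and adds one inversion. Hence a word is a reduced word of $w$ if
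and only if it has Hecke product $w$ and has $\ell(w)$ letters.

For $J\subseteq[n-1]$, let $\pi_J$ be the operator which, for each
maximal run $a,a+1,\ldots,b$ in $J$, sorts the block of positions
$a,a+1,\ldots,b+1$ into decreasing order. If $J$ contains no two
consecutive integers, then $\pi_J$ is the product of the commuting
operators $\pi_a$ with $a\in J$.

\begin{lemma}\label{sort}
Let $a\in[n-1]$, $J\subseteq[n-1]$ and $\varepsilon\in\{1,-1\}$.
\begin{itemize}
\item[(1)] If $a\in J$, then $\pi_a\pi_J=\pi_J\pi_a=\pi_J$.
\item[(2)] If $J$ contains none of $a-1,a,a+1$, then
$\pi_a\pi_J=\pi_J\pi_a=\pi_{J\cup\{a\}}$.
\item[(3)] If $J$ contains $a+\varepsilon$ but none of
$a-\varepsilon,a,a+2\varepsilon$, then $\pi_a\pi_J\pi_a=\pi_{J\cup\{a\}}$.
\end{itemize}
\end{lemma}

\begin{proof}
In (1), the positions $a$ and $a+1$ lie in one block of $\pi_J$. In (2),
they lie in no block. In (3), the product $\pi_a\pi_{a+\varepsilon}\pi_a$
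sorts three consecutive positions, and the other blocks of $\pi_J$ avoid
these positions.
\end{proof}

\subsection{Increasing tableaux}

The box $(i,j)$, where $i,j\geq1$, lies in row $i$ from the top, in
column $j$ from the left, and on \emph{diagonal} $j-i$. Two boxes are
\emph{adjacent} if they share a side; they then lie on consecutive
diagonals. We identify a partition with its Young diagram, and also call
it a \emph{straight shape}.

An \emph{increasing tableau} is a filling of a skew shape by letters of a
totally ordered alphabet, strictly increasing along rows and down
columns. Let $\Inc_n(\theta)$ be the set of those with shape $\theta$ and
alphabet $[n-1]$. We shall use the following observation several times.
\begin{itemize}
\item[($*$)] If $i<i'$, $j<j'$, and a skew shape contains $(i,j)$ and
$(i',j')$, then it contains the rectangle that they span. In an
increasing tableau, the other entries of this rectangle lie strictly
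between the entries of these two boxes. In particular, two letters that
are consecutive in the alphabet never share a diagonal.
\end{itemize}

For $T\in\Inc_n(\theta)$, the word $\mathrm{column}(T)$ lists the columns
from right to left, each from top to bottom. A \emph{reduced word
tableau} for $w\in S_n$ is an increasing tableau $T$ of straight shape
such that $\mathrm{column}(T)$ is a reduced word of $w$.

Let $\word(T)$ list the diagonals of $T$ from northeast to southwest,
each in any order. Both words read a box before every other box weakly
southwest of it. So they can disagree only on pairs of boxes as in
($*$), whose entries differ by at least $2$ and give commuting
operators. Hence the two words have the same Hecke product, which we
denote by $h(T)$. Thus, for $T\in\Inc_n(\lambda)$,
\begin{equation}\label{RT}
T\text{ is a reduced word tableau for }w
\iff h(T)=w\text{ and }|\lambda|=\ell(w).
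\end{equation}

\subsection{Dominant permutations}

The \emph{Rothe diagram} of a permutation $u$ consists of the boxes
$(i,j)$ with $j<u_i$ and $i<u^{-1}(j)$. When it is a partition, $u$ is
called \emph{dominant}. For a partition $\mu$, let $M_\mu$ be the tableau
of shape $\mu$ with entry $i+j-1$ in the box $(i,j)$. It is called frozen
in \cite{FGS} and minimal in \cite{BS}. The next lemma is a version of
uniqueness properties of $M_\mu$ found in those papers.

\begin{lemma}\label{dom}
For each partition $\mu$, there are $N\geq1$ and $u\in S_N$ such that
$u$ has Rothe diagram $\mu$ and $M_\mu\in\Inc_N(\mu)$. If $U$ is an
increasing tableau of straight shape with entries in $[N-1]$ and
$h(U)=u$, then $U=M_\mu$.
\end{lemma}

\begin{proof}
Let $u_i$ be the least integer larger than $\mu_i$ that is not among
$u_1,\ldots,u_{i-1}$. Once $\mu_i=0$, this is the least unused value, so
$u_1\cdots u_N$ is a permutation for large $N$. All of $u_1,\ldots,u_i$
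exceed $\mu_i$. Hence the unused values below $u_i$ are $1,\ldots,\mu_i$,
which says that the Rothe diagram is $\mu$. Also $i+\mu_i\leq N$, so
$M_\mu\in\Inc_N(\mu)$. Moreover, $u$ avoids the pattern $132$: if $i<j<k$
and $u_i<u_k<u_j$, then the diagram would contain $(j,u_k)$ but not
$(i,u_k)$.

Column $j$ of the Rothe diagram has $c_j(u)$ boxes, where $c_j(u)$ is the
number of entries of $u$ larger than $j$ and to the left of $j$. So it is
enough to prove that, for any $132$-avoiding $u\in S_N$ and any $U$ as in
the statement, column $j$ of $U$ is $j,j+1,\ldots,j+c_j(u)-1$. We use
induction on $N$, the case $N=1$ being trivial.

The first column of $U$ is read last in $\mathrm{column}(U)$. The other
columns do not contain $1$, so their Hecke product $v$ has $v_1=1$. Let
$q\geq0$ be maximal such that the first column begins with $1,\ldots,q$.
These letters carry the entry $1$ of $v$ to position $q+1$. Any further
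letters are at least $q+2$ and leave $1$ in place. If there were any, the
last of them, say $a$, would give $u_a>u_{a+1}>u_{q+1}=1$ with $a>q+1$,
which is a $132$ pattern.

So the first column is $1,\ldots,q$, where $q=c_1(u)$, and $v$ is $u$
with the entry $1$ moved to the front. Delete the first column of $U$ and
the entry $1$ of $u$, and lower all remaining entries of both by $1$. We
obtain a tableau $U'$ and a $132$-avoiding $u'\in S_{N-1}$ with
$h(U')=u'$ and $c_j(u')=c_{j+1}(u)$. The induction hypothesis completes
the proof.
\end{proof}

\section{Bumpless pipedreams}\label{pipes}

In this section we identify pipedreams with rotated tableaux. Consider a
tiling of the $n\times n$ grid by the six tiles
\[
\begin{tikzpicture}[scale=.7]
\foreach \x in {0,2,4,6,8,10} \draw (\x,0) rectangle (\x+1,1);
\draw[thick,rounded corners] (2,.5)--(2.5,.5)--(2.5,1);
\draw[thick,rounded corners] (4.5,0)--(4.5,.5)--(5,.5);
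\draw[thick] (6,.5)--(7,.5) (8.5,0)--(8.5,1) (10,.5)--(11,.5) (10.5,0)--(10.5,1);
\end{tikzpicture}
\]
in which the segments join into $n$ pipes running from the south side to
the east side. Label each pipe by the column in which it enters. The
tiling is a \emph{bumpless pipedream of $w$} if pipe $w_i$ leaves in row
$i$ for every $i$, and no two pipes cross twice. It is an
\emph{EG-pipedream} of $w$ with shape $\lambda$ if, in addition, its empty
boxes form the partition $\lambda$. Let $\PD_n(\lambda)$ be the set of all
tilings whose empty boxes form $\lambda$, with repeated crossings allowed.

For example, given $u\in S_n$, let pipe $u_i$ turn only at $(i,u_i)$. Two
such hooks cross at most once, so this is a bumpless pipedream of $u$. It
is called the \emph{Rothe pipedream}, and its empty boxes form the Rothe
diagram of $u$.

Let $P$ be a tiling, and prolong its pipes indefinitely to the south and
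to the east. Each pipe now meets each diagonal once. Count the pipes along
a diagonal from the northwest, and give a crossing the \emph{letter} $a$
if it involves the $a$-th and $(a+1)$-st pipes. Let $\word(P)$ list these
letters, taking the diagonals from southwest to northeast, each in any
order. Let $h(P)$ be its Hecke product.

During this sweep, the order of the pipes starts as $12\cdots n$, is
multiplied by $s_a$ at each crossing with letter $a$, and ends as the
list of labels down the east side. Every crossing adds an inversion
precisely when no two pipes cross twice. So $P$ is a bumpless pipedream
of $w$ if and only if $\word(P)$ is a reduced word of $w$.

Let $B$ be a rectangular partition containing $\lambda$, and let
$\lambda^\circ$ be the image of $\lambda$ under the half-turn of $B$. The
map below is that of Weigandt \cite{Wei}, followed by this half-turn.

\begin{prop}\label{Omega}
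There is a bijection $\Omega\colon\PD_n(\lambda)\to\Inc_n(\lambda^\circ)$
with $\word(\Omega(P))=\word(P)$, up to the order within diagonals.
\end{prop}

\begin{proof}
A \emph{path} is a sequence of boxes, one on each diagonal, each directly
north or east of the one before. Number the boxes of every diagonal
$1,2,\ldots$ from the northwest. If a partition $\nu$ has $\nu[d]$ boxes
on diagonal $d$, then the boxes numbered $\nu[d]+1$ form a path, the
\emph{rim} of $\nu$. Every path that starts in column $1$ and ends in row
$1$ is the rim of a unique partition.

Replace each crossing of a tiling $P$ by two touching elbows. The
prolonged pipes become paths $L_1,\ldots,L_n$ such that
\begin{itemize}
\item[(a)] $L_k$ contains $(i,k)$ and $(k,i)$ for all $i\geq n$;
\item[(b)] $L_k$ is weakly northwest of $L_{k+1}$ on every diagonal, and
these two paths never meet on two consecutive diagonals.
\end{itemize}
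Conversely, no two paths in such a family share a step. So a box visited
more than once holds exactly two touching elbows, and turning these into
crossings recovers a unique tiling. The crossings with letter $k$ are the
boxes where $L_k$ meets $L_{k+1}$.

Moving $L_k$ northwest by $k-1$ boxes along the diagonals gives the rim of
a partition $\nu^k$. Thus $L_k$ visits box number $\nu^k[d]+k$ of diagonal
$d$. Condition (a) says that $\nu^k$ has at most $n-k$ rows and at most
$n-k$ columns; in particular $\nu^n=\emptyset$. Set
\[
e_k(d)=\nu^k[d]-\nu^{k+1}[d].
\]
On diagonal $d$, the path $L_{k+1}$ is $1-e_k(d)$ boxes southeast of
$L_k$. So (b) says that $e_k(d)\leq1$, with equality never holding for two
consecutive values of $d$.

By (a), the empty boxes of $P$ are those of $\nu^1$, together with those
lying strictly between two consecutive paths. A box of the second kind has
a box of $L_1$ to its northwest, so it cannot belong to a partition made
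of empty boxes. Hence $P\in\PD_n(\lambda)$ if and only if $\nu^1=\lambda$
and all $e_k(d)\geq0$, that is,
\begin{equation}\label{chain}
\lambda=\nu^1\supseteq\nu^2\supseteq\cdots\supseteq\nu^n=\emptyset.
\end{equation}

For such a chain, (b) holds if and only if no $\nu^k/\nu^{k+1}$ has two
adjacent boxes. Indeed, adjacent boxes lie on consecutive diagonals.
Conversely, $e_k(d)\geq2$ produces adjacent boxes by ($*$), and
$e_k(d)=e_k(d+1)=1$ produces two successive boxes of the rim of
$\nu^{k+1}$. Condition (a) is then automatic, since each step of
\eqref{chain} removes at most one box from the first row and at most one
from the first column.

Write $k$ in the boxes of $\nu^k/\nu^{k+1}$. We have obtained a bijection
from $\PD_n(\lambda)$ to the fillings of $\lambda$ by $[n-1]$ that
strictly decrease along rows and down columns. The letter $k$ appears on
diagonal $d$ exactly when $e_k(d)=1$, that is, when $P$ has a crossing
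with letter $k$ on that diagonal. Let $\Omega(P)$ be the half-turn of this
filling. The half-turn makes the filling increasing and reverses the order
of the diagonals, so the two words agree.
\end{proof}

In particular, $\word(P)$ has $|\lambda|$ letters. Therefore, for
$P\in\PD_n(\lambda)$,
\begin{equation}\label{EGP}
P\text{ is an EG-pipedream of }w
\iff h(P)=w\text{ and }|\lambda|=\ell(w).
\end{equation}

Figure \ref{fig} shows an EG-pipedream of $w=231654$ with
$\word(P)=(1,4,5,4,2)$. Its chain \eqref{chain} is
$(3,1,1)\supseteq(3,1)\supseteq(2,1)\supseteq(2,1)\supseteq(1)\supseteq\emptyset$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55,baseline=(current bounding box.center)]
\fill[gray!30] (0,3)--(1,3)--(1,5)--(3,5)--(3,6)--(0,6)--cycle;
\draw[dotted] (0,0) grid (6,6); \draw (0,0) rectangle (6,6);
\begin{scope}[thick,rounded corners]
\draw (.5,0)--(.5,2.5)--(2.5,2.5)--(2.5,3.5)--(6,3.5);
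\draw (1.5,0)--(1.5,4.5)--(3.5,4.5)--(3.5,5.5)--(6,5.5);
\draw (2.5,0)--(2.5,1.5)--(3.5,1.5)--(3.5,2.5)--(4.5,2.5)--(4.5,4.5)--(6,4.5);
\draw (3.5,0)--(3.5,.5)--(6,.5);
\draw (4.5,0)--(4.5,1.5)--(6,1.5);
\draw (5.5,0)--(5.5,2.5)--(6,2.5);
\end{scope}
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=.55,baseline=(current bounding box.center)]
\fill[gray!30] (0,3)--(1,3)--(1,5)--(3,5)--(3,6)--(0,6)--cycle;
\draw[dotted] (0,0) grid (6,6); \draw (0,0) rectangle (6,6);
\begin{scope}[thick,rounded corners]
\draw (.5,0)--(.5,2.5)--(1.5,2.5)--(1.5,4.5)--(3.5,4.5)--(3.5,5.5)--(6,5.5);
\draw (1.5,0)--(1.5,2.5)--(2.5,2.5)--(2.5,3.5)--(4.5,3.5)--(4.5,4.5)--(6,4.5);
\draw (2.5,0)--(2.5,1.5)--(3.5,1.5)--(3.5,2.5)--(4.5,2.5)--(4.5,3.5)--(6,3.5);
\draw (3.5,0)--(3.5,.5)--(4.5,.5)--(4.5,1.5)--(5.5,1.5)--(5.5,2.5)--(6,2.5);
\draw (4.5,0)--(4.5,.5)--(5.5,.5)--(5.5,1.5)--(6,1.5);
\draw (5.5,0)--(5.5,.5)--(6,.5);
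\end{scope}
\end{tikzpicture}
\qquad
\ytableausetup{centertableaux}
\begin{ytableau}
\none&\none&1\\ \none&\none&4\\ 2&4&5
\end{ytableau}
\caption{An EG-pipedream $P$, the paths $L_1,\ldots,L_6$, and $\Omega(P)$.}
\label{fig}
\end{figure}

\section{Tableau switching}\label{switch}

In this section we move two tableaux through each other by the procedure
of Thomas and Yong \cite{TY}, and show that both keep their Hecke
products.

We fill the rectangle $B$ with \emph{plain} letters $1,\ldots,n-1$ and
\emph{barred} letters $\bar1,\ldots,\overline{N-1}$. A \emph{shuffle} is a
total order on all these letters that restricts to the usual order on
each kind. Fix a plain letter $a$ and a barred letter $x$. A box is
\emph{active} if it contains one of $a,x$ and is adjacent to a box
containing the other. The \emph{switch} $\sigma_{a,x}$ changes $a$ to $x$
and $x$ to $a$ in all active boxes.

\begin{lemma}\label{inv}
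Suppose that $a$ and $x$ are consecutive in a shuffle $\prec$, and that
$\prec'$ is obtained by transposing them. If $F$ is increasing for
$\prec$, then $F'=\sigma_{a,x}(F)$ is increasing for $\prec'$ and has the
same active boxes as $F$. In particular, $\sigma_{a,x}(F')=F$.
\end{lemma}

\begin{proof}
Any third letter is either below both $a$ and $x$ or above both, in the
two orders alike. Two adjacent boxes with entries in $\{a,x\}$ contain
different letters, so both are active and their entries are exchanged.
Hence $F'$ is increasing for $\prec'$. In either filling, the active boxes
are the non-isolated boxes of the region occupied by $a$ and $x$, and this
region does not change.
\end{proof}

For a filling $F$, let $F_d$ be the set of plain letters on diagonal $d$,
and put
\[
\pi(F)=\cdots\,\pi_{F_{1}}\,\pi_{F_0}\,\pi_{F_{-1}}\cdots.
\]
A diagonal may contain two consecutive integers when a barred letter
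separates them in the shuffle. This is the reason for using the operators
$\pi_J$. For example, the fillings
\[
\begin{ytableau}
\bar1&\bar2&1\\ \bar2&\bar3&4\\ 2&4&5
\end{ytableau}
\quad\xrightarrow{\ \sigma_{4,\bar3}\ }\quad
\begin{ytableau}
\bar1&\bar2&1\\ \bar2&4&\bar3\\ 2&\bar3&5
\end{ytableau}
\quad\xrightarrow{\ \sigma_{5,\bar3}\ }\quad
\begin{ytableau}
\bar1&\bar2&1\\ \bar2&4&5\\ 2&5&\bar3
\end{ytableau}
\]
give the equal operators $\pi_1\pi_4\pi_5\pi_4\pi_2$,
$\pi_1\pi_{\{4,5\}}\pi_2$ and $\pi_1\pi_5\pi_4\pi_5\pi_2$. The following
lemma is the key to the paper.

\begin{lemma}\label{key}
In the setting of Lemma \ref{inv}, suppose that each barred letter other
than $x$ lies below all plain letters or above all plain letters. Then
$\pi(F')=\pi(F)$.
\end{lemma}

\begin{proof}
Let $G_d=F_d\cup\{a\}$ if diagonal $d$ has an active box, and let
$G_d=F_d$ otherwise. The fillings $F$ and $F'$ give the same sets $G_d$,
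and they play symmetric roles. So it suffices to show that the product
$\pi(F)$ is unchanged when each $F_d$ is replaced by $G_d$. We must add
$a$ to $F_d$ whenever diagonal $d$ has an active box containing $x$, and
we do this for one diagonal at a time.

Let $\varepsilon=1$ if $x\prec a$, and let $\varepsilon=-1$ otherwise.
Then
\[
a-\varepsilon,\quad x,\quad a,\quad a+\varepsilon,\quad a+2\varepsilon
\]
are successive letters of the shuffle, in ascending or descending order,
where integers outside $[n-1]$ are omitted. Since $x$ lies on diagonal
$d$, ($*$) shows that $F_d$ contains neither $a-\varepsilon$ nor $a$.

\smallskip
\noindent Case 1: $a+\varepsilon\notin F_d$. As the box of $x$ is active,
$a$ lies on one of the diagonals $d\pm1$. By Lemma \ref{sort}(1), we may
insert $\pi_a$ between the factor of that diagonal and $\pi_{F_d}$. By
Lemma \ref{sort}(2), this turns $\pi_{F_d}$ into $\pi_{G_d}$.

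\smallskip
\noindent Case 2: $a+\varepsilon\in F_d$. Then $a+2\varepsilon\notin F_d$
by ($*$). The square spanned by the boxes of $x$ and $a+\varepsilon$ meets
both diagonals $d\pm1$. By ($*$), its entries there lie strictly between
$x$ and $a+\varepsilon$, so they equal $a$. By Lemma \ref{sort}(1), we may
insert $\pi_a$ on both sides of $\pi_{F_d}$. By Lemma \ref{sort}(3), this
turns $\pi_{F_d}$ into $\pi_{G_d}$.
\end{proof}

Let $X$ be the set of fillings of $B$ that are increasing when all barred
letters precede all plain letters. We write an element of $X$ as $(U,S)$,
where $U$ is a barred increasing tableau of straight shape and $S$ is a
plain increasing tableau filling the rest of $B$. Likewise, let $Y$ be the
set of fillings $(T,V)$ that are increasing when all plain letters come
first; here $T$ is plain and of straight shape, and $V$ is barred. Hecke
products of barred tableaux are computed in $S_N$, ignoring the bars.

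Define $\Sigma$ on $X$ as follows: for $x=\overline{N-1},\ldots,\bar1$ in
turn, apply $\sigma_{1,x},\sigma_{2,x},\ldots,\sigma_{n-1,x}$ in this
order.

\begin{prop}\label{Sigma}
The map $\Sigma$ is a bijection from $X$ to $Y$, and its inverse applies
the same switches in reverse order. If $\Sigma(U,S)=(T,V)$, then
$h(T)=h(S)$ and $h(V)=h(U)$.
\end{prop}

\begin{proof}
The barred letters rise one at a time past all plain letters, so Lemmas
\ref{inv} and \ref{key} apply at every step. The former gives the first
assertion. The latter shows that $\pi(F)$ is constant throughout. When $F$
lies in $X$ or $Y$, no $F_d$ contains two consecutive integers, so $\pi(F)$
is the product of the operators $\pi_a$ along the word of the plain
tableau. Hence $h(T)=h(S)$.

Two switches with no letter in common commute, since neither moves a
letter on which the other depends. So $\Sigma$ can also be computed as
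follows: for $a=1,\ldots,n-1$ in turn, apply
$\sigma_{a,\overline{N-1}},\ldots,\sigma_{a,\bar1}$. Indeed, any two
switches with a common letter occur in the same order in both schedules.
Now the plain letters sink one at a time past all barred letters. Lemma
\ref{key}, with the two kinds of letters interchanged, gives $h(V)=h(U)$.
\end{proof}

\section{The bijection}\label{bij}

We can now prove the theorem of Fan, Guo and Sun. For $w\in S_n$, write
$\mathrm{RT}(w)$ for the set of its reduced word tableaux and
$\mathrm{EG}(w)$ for the set of its EG-pipedreams.

\begin{theo}\label{main}
For every $w\in S_n$, the maps $\Gamma$ and $\widetilde\Gamma$ defined
below restrict to mutually inverse, shape preserving bijections between
$\mathrm{RT}(w)$ and $\mathrm{EG}(w)$.
\end{theo}

Fix a partition $\lambda$, and let $B$ be the smallest rectangle
containing it. Then $\mu=B\setminus\lambda^\circ$ is a partition, and
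$\mu^\circ=B\setminus\lambda$. Let $u\in S_N$ be given by Lemma \ref{dom}.
Its Rothe pipedream lies in $\PD_N(\mu)$ and has Hecke product $u$. So
Proposition \ref{Omega} turns it into a tableau $V\in\Inc_N(\mu^\circ)$
with $h(V)=u$. Write $V$ and $M=M_\mu$ in barred letters. For
$T\in\Inc_n(\lambda)$ and $P\in\PD_n(\lambda)$, define
\begin{align*}
\Gamma(T)&=\Omega^{-1}\bigl(\text{the plain part of }\Sigma^{-1}(T,V)\bigr),\\
\widetilde\Gamma(P)&=\text{the plain part of }\Sigma(M,\Omega(P)).
\end{align*}
In words, $\widetilde\Gamma$ writes the letters of the crossings of $P$ in
the southeast corner of $B$, and slides them to the northwest through one
antidiagonal of $\mu$ at a time.

\begin{proof}[Proof of Theorem \ref{main}]
Let $T\in\Inc_n(\lambda)$, and write $\Sigma^{-1}(T,V)=(U,S)$. By
Proposition \ref{Sigma}, $h(S)=h(T)$ and $h(U)=h(V)=u$. Lemma \ref{dom}
forces $U=M$. Hence $S$ has shape $B\setminus\mu=\lambda^\circ$, and
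\begin{equation}\label{back}
\Sigma(M,S)=(T,V).
\end{equation}
So $T\mapsto S$ maps $\Inc_n(\lambda)$ to $\Inc_n(\lambda^\circ)$, and it
is injective by \eqref{back}. These two finite sets have the same size, as
one sees by applying the half-turn and replacing each entry $a$ by $n-a$.
Thus $T\mapsto S$ is a bijection.

By Proposition \ref{Omega}, $\Gamma$ is therefore a bijection from
$\Inc_n(\lambda)$ to $\PD_n(\lambda)$ with $h(\Gamma(T))=h(T)$. Its inverse
is $\widetilde\Gamma$, by \eqref{back}. Comparing \eqref{RT} with
\eqref{EGP}, we conclude that $T\in\mathrm{RT}(w)$ if and only if
$\Gamma(T)\in\mathrm{EG}(w)$.
\end{proof}

\begin{re}
Reducedness of $T$ and $P$ enters only in the last sentence of the proof.
So $\Gamma$ also matches all increasing tableaux in $\Inc_n(\lambda)$ with
all Hecke bumpless pipedreams \cite{Wei} of size $n$ and shape $\lambda$,
and it preserves Hecke products.
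\end{re}

For example, let $P$ be the EG-pipedream of $w=231654$ in Figure
\ref{fig}. Here $\lambda=(3,1,1)$ and $\mu=(2,2)$. Starting from
$(M,\Omega(P))$, we move $\bar3$, $\bar2$ and $\bar1$ in turn past the
plain letters:
\[
\begin{ytableau}
\bar1&\bar2&1\\ \bar2&\bar3&4\\ 2&4&5
\end{ytableau}
\ \xrightarrow{\ \bar3\ }\
\begin{ytableau}
\bar1&\bar2&1\\ \bar2&4&5\\ 2&5&\bar3
\end{ytableau}
\ \xrightarrow{\ \bar2\ }\
\begin{ytableau}
\bar1&1&5\\ 2&4&\bar2\\ 5&\bar2&\bar3
\end{ytableau}
\ \xrightarrow{\ \bar1\ }\
\begin{ytableau}
1&4&5\\ 2&\bar1&\bar2\\ 5&\bar2&\bar3
\end{ytableau}\ .
\]
Hence
\[
\widetilde\Gamma(P)=
\begin{ytableau}
1&4&5\\ 2\\ 5
\end{ytableau}\ ,
\]
whose column word $(5,4,1,2,5)$ is a reduced word of $231654$. The
bijection of \cite[Section 6]{FGS} pairs the same tableau with $P$. We do
not claim that the two bijections agree in general.

\end{document}
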